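\documentclass[a4paper,11pt,DIV=11,headings=small,abstract=true]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\Cobs}{C_{\mathrm{obs}}}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of a sufficient criterion for observability in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $-A$ generates a $C_0$-semigroup on a Banach space $X$, and that the
solutions of
\[
 \dot x(t)=-Ax(t),\quad t\in(0,T],\quad x(0)=x_0\in X,
\]
are observed through a bounded operator with values in a Banach space $Y$. Gallaun,
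Seifert, and Tautenhahn proved that an uncertainty relation and a dissipation estimate
imply final state observability in $L_r((0,T);Y)$ for every $r\in[1,\infty]$, with an
explicit constant. We give a short proof of their theorem, under the same hypotheses and
with a smaller constant. A weighted norm $u(t)$ of the state is bounded by a multiple of
the observation plus $u(t/2)/4$, and the last term is absorbed in $L_r(0,T)$. No iteration
or telescoping series is needed. After a change of the time variable, the same argument
applies to evolution families observed on a measurable set of times.
\end{abstract}

\section{Introduction}

Consider a $C_0$-semigroup $(S_t)_{t\ge0}$ with generator $-A$ on a Banach space $X$, a
bounded operator $C$ from $X$ into a Banach space $Y$, and a time $T>0$. They define the
observation system
\begin{equation}\label{eq:system}
\begin{aligned}
 \dot x(t)&=-Ax(t),\quad && t\in(0,T],\quad x(0)=x_0\in X,\\
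 y(t)&=Cx(t), && t\in[0,T].
\end{aligned}
\end{equation}
A \emph{final state observability estimate} in $L_r((0,T);Y)$, where $r\in[1,\infty]$, is
a bound $\norm{x(T)}_X\le\Cobs\norm{y}_{L_r((0,T);Y)}$ with $\Cobs$ independent of $x_0$.
Such bounds are dual to null-controllability, and one wants to know $\Cobs$ explicitly.

A standard way to obtain them goes back to Lebeau and Robbiano \cite{LR95}. It has two
inputs. An \emph{uncertainty relation} says that $C$ detects the low frequencies of a
state, and a \emph{dissipation estimate} says that the semigroup damps the high ones.
Abstract versions in Hilbert spaces can be found in \cite{Mil10,TT11,NTTV20}, and
\cite{Mar26} is a recent survey. The Banach space version, with an explicit constant for
all $T$ and $r$, is the main result of Gallaun, Seifert, and Tautenhahn
\cite[Theorem~2.1]{GST20}. It was later extended to semigroups without strong continuity
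\cite{BGST20}, to more general rates \cite{GMS22}, and to non-autonomous systems
\cite{BGST22,GS23}.

The proofs known to us all run through an infinite sequence of time intervals. In
\cite{GST20}, following \cite{TT11,NTTV20}, an inequality between the times $t$ and $t/4$
is iterated along a sequence of frequencies. This sequence is chosen differently for small
and for large $T$, and most of the work lies in estimating the resulting series of
products. The alternative is Miller's telescoping series \cite{Mil10}, used also in
\cite{PW13,BGST22}. Its most direct Banach space form that we know is due to Gabel and
Seelmann \cite{GS23}. They maximize over the frequency to obtain an inequality with a free
parameter, fit this parameter and a geometric sequence of times to each other, average over
each interval, and sum.

In this note we show that time need not be discretized. We use one frequency for each time
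$t$, and let $u(t)$ be $\norm{x(t)}_X$ divided by the exponential factor in the uncertainty
relation at that frequency. For a suitable choice, the two hypotheses give
\[
 u(t)\le d_0\norm{y(t)}_Y+\tfrac14\,u(t/2),\qquad t\in(0,T],
\]
with a constant $d_0$. The dilation $u\mapsto u(\cdot/2)$ has norm at most $2$ on
$L_r(0,T)$, so the last term can be absorbed, and observability follows.

Section~\ref{sec:main} contains this proof. It uses no earlier result on observability,
and it yields \cite[Theorem~2.1]{GST20} in full, including the constant.
Remark~\ref{rem:main} compares the constants and says which ideas are borrowed. In
Section~\ref{sec:measurable} we show that the argument also replaces the telescoping series
and the density points used for non-autonomous systems in \cite{BGST22,GS23}.

\section{A sufficient criterion for observability in Banach spaces}\label{sec:main}

We write $\cL(X,Y)$ for the bounded linear operators from $X$ to $Y$, put
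$\cL(X)=\cL(X,X)$, and use the convention $1/\infty=0$. Solutions of \eqref{eq:system} are
understood in the mild sense, so that $x(t)=S_tx_0$. The hypotheses of the next theorem are
exactly those of \cite[Theorem~2.1]{GST20}.

\begin{theorem}\label{thm:main}
Let $(S_t)_{t\ge0}$ be a $C_0$-semigroup on a Banach space $X$ with
$\norm{S_t}\le M\e^{\omega t}$ for $t\ge0$, where $M\ge1$ and $\omega\in\R$. Let $Y$ be a
Banach space, $C\in\cL(X,Y)$, $T>0$, $\lambda^*\ge0$, and $P_\lambda\in\cL(X)$ for
$\lambda>\lambda^*$. Suppose that $d_0,d_1,d_3,\gamma_3>0$, $d_2\ge1$, and
$\gamma_2>\gamma_1>0$ are such that
\begin{align}
 \norm{P_\lambda x}_X
 &\le d_0\e^{d_1\lambda^{\gamma_1}}\norm{CP_\lambda x}_Y,\label{eq:UR}\\
 \norm{(\id-P_\lambda)S_tx}_X
 &\le d_2\e^{-d_3\lambda^{\gamma_2}t^{\gamma_3}}\norm{x}_X\label{eq:DE}
\end{align}
whenever $x\in X$, $\lambda>\lambda^*$, and $t\in(0,T/2]$. Put
\[
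 \kappa=\frac{\gamma_1}{\gamma_2-\gamma_1},\qquad
 \beta=\kappa\gamma_3,\qquad
 K=d_2\bigl(1+d_0\norm{C}\bigr).
\]
Then, for every $r\in[1,\infty]$ and every $x\in X$,
\begin{equation}\label{eq:obs}
 \norm{S_Tx}_X\le\frac{C_1}{T^{1/r}}\exp\Bigl(\frac{C_2}{T^\beta}+C_3T\Bigr)
 \norm{CS_{(\cdot)}x}_{L_r((0,T);Y)},
\end{equation}
where
\begin{align*}
 C_1&=4Md_0\max\bigl\{4K,\ \e^{d_1(\lambda^*)^{\gamma_1}}\bigr\},\\
 C_2&=d_1\bigl(4^{\gamma_3}(2^\beta+1)\,d_1/d_3\bigr)^\kappa,\\
 C_3&=\max\{\omega,0\}/2.
\end{align*}
\end{theorem}

\begin{remark}\label{rem:main}
\begin{enumerate}[label=(\alph*),wide]
\item Theorem~2.1 of \cite{GST20} asserts \eqref{eq:obs} with the constants
\begin{align*}
 C_1'&=4Md_0\max\bigl\{(4M^2K)^{8/(\e\ln2)},\ \e^{4d_1(2\lambda^*)^{\gamma_1}}\bigr\},\\
 C_2'&=4\Bigl(2^{\gamma_1}(2\cdot4^{\gamma_3})^{\frac{\gamma_1\gamma_2}{\gamma_2-\gamma_1}}
        d_1^{\gamma_2}/d_3^{\gamma_1}\Bigr)^{\frac1{\gamma_2-\gamma_1}}
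      =4d_1\bigl(4^{\gamma_3}\,2^{2+\kappa}\,4^\beta\,d_1/d_3\bigr)^\kappa,\\
 C_3'&=\max\{\omega,0\}\bigl(1+10/(\e\ln2)\bigr),
\end{align*}
where we rewrote $C_2'$ using $\gamma_2/(\gamma_2-\gamma_1)=1+\kappa$. We have
$C_1\le C_1'$ because $M,K\ge1$ and $8/(\e\ln2)>1$. We have $C_2\le C_2'/4$ because
$2^\beta+1\le2\cdot4^\beta$. Finally, $C_3\le C_3'$ is clear. Hence Theorem~\ref{thm:main}
contains that result for all values of the parameters, and can replace it in the
applications to elliptic operators and null-controllability in
\cite[Sections~3 and~4]{GST20}. For the exponents of the heat equation, where
$\kappa=\beta=1$, one finds $C_2=12d_1^2/d_3$ and $C_2'=512d_1^2/d_3$.

\item Several ingredients of the proof are known. The splitting \eqref{eq:split} is the
usual first step. It appears in this pointwise form in \cite{BGST22,GS23} and in integrated
form in \cite{GST20}. The idea of tying the frequency to the time scale, so that the error
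at one scale matches the weight at a smaller scale, is taken from Miller \cite{Mil10}. Our
argument can be viewed as a continuous counterpart of his telescoping series. Weighted
estimates like \eqref{eq:weighted}, and the passage from them to the final state, are
familiar from Carleman estimates for the heat equation \cite{FI96,FZ00}. In \cite{Mil06}
they are deduced from final state observability. Absorption in a weighted norm is itself a
common device in analysis.

What we have not found in the literature is the pointwise inequality \eqref{eq:dilation},
used to obtain the weighted estimate from \eqref{eq:UR} and \eqref{eq:DE} in one step.

\item The weight in the proof does not depend on $T$, which is why small and large times
need no separate treatment. The operators $P_\lambda$ are eliminated before we integrate in
time, so no measurability of $\lambda\mapsto P_\lambda$ is required.
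\end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x\in X$ and $a=\max\{\ln(4K),d_1(\lambda^*)^{\gamma_1}\}>0$. For $t\in(0,T]$ set
\[
 \varphi(t)=a+\frac{C_2}{(2t)^\beta},\qquad
 u(t)=\e^{-\varphi(t)}\norm{S_tx}_X,\qquad
 g(t)=\norm{CS_tx}_Y.
\]
Fix $t\in(0,T]$ and define $\lambda>0$ by $d_1\lambda^{\gamma_1}=\varphi(t)$. Then
$\lambda>\lambda^*$, since $\varphi(t)>a$. Moreover, by the definition of $C_2$,
\[
 \lambda^{\gamma_2-\gamma_1}
 =\Bigl(\frac{\varphi(t)}{d_1}\Bigr)^{1/\kappa}
 \ge\Bigl(\frac{C_2}{d_1(2t)^\beta}\Bigr)^{1/\kappa}
 =\frac{(2^\beta+1)\,d_1}{d_3\,(t/2)^{\gamma_3}},
\]
and therefore
\begin{equation}\label{eq:rate}
 d_3\lambda^{\gamma_2}(t/2)^{\gamma_3}\ge(2^\beta+1)\varphi(t)\ge\varphi(t/2)+\varphi(t).
\end{equation}
Write $w=(\id-P_\lambda)S_tx$. Since $CP_\lambda S_tx=CS_tx-Cw$, the uncertainty relation
\eqref{eq:UR} gives
\begin{equation}\label{eq:split}
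 u(t)\le\e^{-\varphi(t)}\norm{P_\lambda S_tx}_X+\norm{w}_X
 \le d_0\,g(t)+\bigl(1+d_0\norm{C}\bigr)\norm{w}_X.
\end{equation}
Since $w=(\id-P_\lambda)S_{t/2}S_{t/2}x$, the dissipation estimate \eqref{eq:DE} and
\eqref{eq:rate} give $\norm{w}_X\le d_2\e^{-\varphi(t)}u(t/2)$. As
$K\e^{-\varphi(t)}\le K\e^{-a}\le1/4$, we arrive at
\begin{equation}\label{eq:dilation}
 u(t)\le d_0\,g(t)+\tfrac14\,u(t/2),\qquad t\in(0,T].
\end{equation}

Let $\norm{\cdot}_r$ denote the norm of $L_r(0,T)$. The functions $u$ and $g$ are
continuous and bounded, so their norms are finite. By substitution,
$\norm{u(\cdot/2)}_r\le2^{1/r}\norm{u}_r\le2\norm{u}_r$. Thus \eqref{eq:dilation} implies
$\norm{u}_r\le d_0\norm{g}_r+\frac12\norm{u}_r$, that is,
\begin{equation}\label{eq:weighted}
 \norm{u}_r\le2d_0\norm{g}_r.
\end{equation}

Finally, $\varphi$ is decreasing, so for $t\in[T/2,T]$ we have
\[
 \norm{S_Tx}_X\le M\e^{C_3T}\norm{S_tx}_X\le M\e^{C_3T+\varphi(T/2)}u(t).
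\]
Taking the norm in $L_r(T/2,T)$ and using \eqref{eq:weighted}, we obtain
\[
 (T/2)^{1/r}\norm{S_Tx}_X
 \le2Md_0\,\e^{a}\exp\Bigl(\frac{C_2}{T^\beta}+C_3T\Bigr)\norm{g}_r.
\]
This proves \eqref{eq:obs}, because $2^{1/r}\le2$ and $C_1=4Md_0\e^a$.
\end{proof}

\section{Observability of evolution families from measurable sets of times}
\label{sec:measurable}

Time-dependent observation operators and measurable sets of times are mentioned as possible
extensions in \cite[Remark~2.2]{GST20}, and they are treated in \cite{BGST22,GS23}. We now
show that the proof above covers them as well. Nothing in Section~\ref{sec:main} depends on
this.

An \emph{evolution family} on $X$ consists of operators $U(t,s)\in\cL(X)$,
$0\le s\le t\le T$, with $U(s,s)=\id$ and $U(t,s)U(s,\sigma)=U(t,\sigma)$ for
$\sigma\le s\le t$. No continuity is assumed. Lebesgue measure is denoted by $|\cdot|$.

\begin{theorem}\label{thm:measurable}
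Let $X,Y$ be Banach spaces, let $T,M,\omega,\lambda^*,d_0,\dots,d_3,\gamma_1,\gamma_2,
\gamma_3$ lie in the ranges given in Theorem~\ref{thm:main}, define $\kappa$ and $\beta$ as
there, and let $c\ge0$. Let $U$ be an evolution family on $X$ with
$\norm{U(t,s)}\le M\e^{\omega(t-s)}$, let $E\subset[0,T]$ be measurable with $|E|>0$, let
$C\colon E\to\cL(X,Y)$ be bounded, and let $P_\lambda\in\cL(X)$ for $\lambda>\lambda^*$.
Suppose that, for all $x\in X$ and $\lambda>\lambda^*$,
\begin{align}
 \norm{P_\lambda x}_X
 &\le d_0\e^{d_1\lambda^{\gamma_1}}\norm{C(t)P_\lambda x}_Y,
 && t\in E,\label{eq:UR2}\\
 \norm{(\id-P_\lambda)U(t,s)x}_X
 &\le d_2\e^{c(t-s)^{-\beta}-d_3\lambda^{\gamma_2}(t-s)^{\gamma_3}}\norm{x}_X,
 && 0\le s<t\le T.\label{eq:DE2}
\end{align}
Define $K,C_1,C_2,C_3$ as in Theorem~\ref{thm:main}, with $\sup_{t\in E}\norm{C(t)}$ in
place of $\norm{C}$, and put $\widehat C_2=\max\{C_2,4^\beta c\}$. If $r\in[1,\infty]$,
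$x\in X$, and $G(t)=\norm{C(t)U(t,0)x}_Y$ is measurable on $E$, then
\[
 \norm{U(T,0)x}_X\le\frac{C_1}{|E|^{1/r}}
 \exp\Bigl(\frac{\widehat C_2}{|E|^\beta}+2C_3T\Bigr)\norm{G}_{L_r(E)}.
\]
\end{theorem}

\begin{remark}
\begin{enumerate}[label=(\alph*),wide]
\item The parameter $c$ accommodates the blow-up in the dissipation estimate that is
admitted in \cite{GS23}. Indeed,
$\max\{1,h^{-\gamma_4}\}\le\exp(\gamma_4h^{-\beta}/\beta)$ for $h>0$ and $\gamma_4\ge0$.

\item Following \cite{PW13}, the proofs in \cite{BGST22,GS23} work near a density point of
$E$, and for general $E$ their constants depend on the shape of $E$ near that point. The
constant above depends on $E$ only through $|E|$, because we measure time by
$|E\cap[0,t]|$. This way of measuring time is not new. Wang and Zhang
\cite[Proposition~2.2]{WZ26} and Liu and Wu \cite[Section~5.1]{LW26} use it to partition
the observation times in a telescoping argument. Here it serves as a substitution.
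\end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:measurable}]
The asserted constant is continuous in $|E|$, so by inner regularity we may assume that $E$
is compact. Put $\ell=|E|$ and $m(t)=|E\cap[0,t]|$, and define
\[
 \tau(s)=\min\{t\in[0,T]\colon m(t)=s\},\qquad s\in(0,\ell].
\]
Since $m$ is locally constant outside $E$, we have $\tau(s)\in E$. Since $m$ is
nondecreasing and $1$-Lipschitz, we have $\tau(s)-\tau(s/2)\ge s/2$. Since $\tau(s)\le t$
is equivalent to $s\le m(t)$, the map $\tau$ pushes Lebesgue measure on $(0,\ell]$ forward
to Lebesgue measure on $E$. With $a$ as in the proof of Theorem~\ref{thm:main}, set
\[
 \varphi(s)=a+\frac{\widehat C_2}{(2s)^\beta},\qquad
 u(s)=\e^{-\varphi(s)}\norm{U(\tau(s),0)x}_X,\qquad
 g(s)=G(\tau(s)).
\]
Then $u$ and $g$ are bounded, $g$ is measurable, and
$\norm{g}_{L_r(0,\ell)}=\norm{G}_{L_r(E)}$.

Fix $s\in(0,\ell]$, define $\lambda>\lambda^*$ by $d_1\lambda^{\gamma_1}=\varphi(s)$, and
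let $w=(\id-P_\lambda)U(\tau(s),0)x$. Inequality \eqref{eq:rate} holds with $s$ in place of
$t$, because $\widehat C_2\ge C_2$. So does \eqref{eq:split}, with $C(\tau(s))$ in place of
$C$, by \eqref{eq:UR2}. We apply \eqref{eq:DE2} between the times $\tau(s/2)$ and
$\tau(s)$. Its exponent decreases with the elapsed time, which is at least $s/2$, and
$c(s/2)^{-\beta}\le\varphi(s)-a$ because $\widehat C_2\ge4^\beta c$. Hence
\[
 \norm{w}_X\le d_2\e^{c(s/2)^{-\beta}-\varphi(s)}u(s/2)\le d_2\e^{-a}u(s/2),
\]
and again $u(s)\le d_0g(s)+\frac14u(s/2)$ for all $s\in(0,\ell]$.

As $u$ need not be measurable, we use the outer norm
\[
 N(f)=\inf\bigl\{\norm{h}_{L_r(0,\ell)}\colon h\text{ measurable},\ h\ge f\bigr\}
\]
of a bounded function $f\ge0$ on $(0,\ell]$. It is finite, monotone, subadditive, and
positively homogeneous. It equals the $L_r$-norm on measurable functions and satisfies
$N(f(\cdot/2))\le2N(f)$. Absorption therefore gives $N(u)\le2d_0\norm{G}_{L_r(E)}$. It
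remains to apply $N$ to both sides of
\[
 \norm{U(T,0)x}_X\,\mathbf 1_{[\ell/2,\ell]}\le M\e^{2C_3T+\varphi(\ell/2)}\,u,
\]
which follows from $U(T,0)=U(T,\tau(s))U(\tau(s),0)$.
\end{proof}

\end{document}
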